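\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Symmetric Convex Minimizers of Gaussian\\ Surface Area: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $\Omega=-\Omega\subseteq\R^{n+1}$ has the least Gaussian surface area among symmetric sets of its Gaussian volume, and suppose $\Omega$ or $\Omega^{c}$ is convex. Let $A$ be the second fundamental form of $\partial\Omega$, and let $a$ be the Gaussian average of $\norm{A}^{2}$ over $\partial\Omega$. Heilman proved that $\partial\Omega$ is a round cylinder if $a>1$ or if $a<1-2\sup\norm{A}_{2\to2}^{2}$. We give a short proof of this theorem, which also covers $a=1$.

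The main tool is a Poincar\'e inequality for odd functions on $\partial\Omega$, obtained by multiplying them by the unit normal in the second variation formula. The proof needs no Simons identity, curvature estimates, spectral theory or Huisken-type classification.
\end{abstract}
\maketitle

\section{Introduction}

In their work on mean curvature flow, Colding and Minicozzi \cite{CM12} showed that the second variation of Gaussian surface area can force a hypersurface to be round. This paper concerns an isoperimetric problem in which the same thing is expected to happen. Put
$$\gamma_{n}(x):=(2\pi)^{-n/2}e^{-\norm{x}^{2}/2}.$$
A set $\Omega\subseteq\R^{n+1}$ with Lipschitz boundary has \textbf{Gaussian volume} $\int_{\Omega}\gamma_{n+1}(x)dx$ and \textbf{Gaussian surface area} $\int_{\partial\Omega}\gamma_{n}(x)dx$. For rougher sets, surface area can be defined as a Minkowski content or as a perimeter. Either choice will do, since all of our competitors have Lipschitz boundary.

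At fixed Gaussian volume, half spaces have the least Gaussian surface area \cite{ST74,Bor75}. Barthe \cite{Bar01} asked what replaces them under a symmetry constraint. We call $\Omega$ \textbf{symmetric} if $\Omega=-\Omega$, and we write $S^{k}$ for the unit sphere of $\R^{k+1}$.

\begin{prob}\label{prob}
Given $0<c<1$, find the symmetric sets $\Omega\subseteq\R^{n+1}$ of Gaussian volume $c$ whose Gaussian surface area is smallest.
\end{prob}

\begin{conj}[{\cite[Conjecture 1.3]{Hei21}}]\label{conj}
Up to a rotation, the boundary of a minimizer is a round cylinder $rS^{k}\times\R^{n-k}$, where $r>0$ and $0\leq k\leq n$.
\end{conj}

Barchiesi and Julin \cite{BJ20} proved the conjecture for $c$ near $0$ or $1$. Milman \cite{Mil26} recently proved it in the plane, using results of Barchiesi, Cagnetti and Julin \cite{BCJ26}. In all dimensions, Heilman \cite{Hei21} proved it for convex minimizers whose average curvature lies outside a certain interval, and he later studied minimizers of the form $\Omega\times\R$ \cite{Hei22}. Our purpose is to simplify the proof of the main theorem of \cite{Hei21}.

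\subsection{The Colding-Minicozzi approach}

Let $N$, $A$ and $H$ be the exterior unit normal, second fundamental form and mean curvature of $\Sigma:=\partial\Omega$. Let $h:=\ip{x}{N}$ be the support function. The boundary of a minimizer satisfies $H=h+\lambda$ for some $\lambda\in\R$. This equation alone does not imply roundness, even for convex curves \cite{Cha17}. The second variation is governed by the operator
$$L:=\Delta-\ip{x}{\nabla}+\norm{A}^{2}+1.$$

The proof in \cite{Hei21} has three parts. For $\lambda>0$, it extends the classification of Huisken \cite{Hui90} and Colding-Minicozzi, using a Simons identity and integral bounds on $\norm{A}^{4}$ and $\norm{\nabla A}^{2}$. For $\lambda<0$, it constructs a top eigenfunction of $L$, bounds its eigenvalue, and perturbs $\Sigma$ along it. For small average curvature, it perturbs $\Sigma$ by a random quadratic function of $N$.

\subsection{Our contribution}

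Below, $\norm{A}$ is the Hilbert-Schmidt norm of $A$ and $\norm{A}_{2\to2}$ is its operator norm.

\begin{theorem}[\textbf{Main Result}]\label{main}
Let $\Omega$ be a minimizer in Problem \ref{prob} such that $\Omega$ or $\Omega^{c}$ is convex. Then $\Sigma:=\partial\Omega$ is smooth. If
\begin{equation}\label{hyp1}
\int_{\Sigma}(\norm{A_{x}}^{2}-1)\gamma_{n}(x)dx\geq0,
\end{equation}
or if
\begin{equation}\label{hyp2}
\int_{\Sigma}\Big(\norm{A_{x}}^{2}-1+2\sup_{y\in\Sigma}\norm{A_{y}}_{2\to2}^{2}\Big)\gamma_{n}(x)dx<0,
\end{equation}
then a rotation of $\Sigma$ equals $rS^{k}\times\R^{n-k}$ for some $r>0$ and $0\leq k\leq n$.
\end{theorem}

With strict inequality in \eqref{hyp1}, this is \cite[Theorem 1.11]{Hei21}.

Here is the argument under \eqref{hyp1}. A symmetric convex set is the product of a compact set and a subspace, so we may take $\Sigma$ compact. Let $\E$ be the Gaussian average over $\Sigma$, and let $r:=\E h$. The second variation along $h-r$ shows that $\lambda\geq0$ and that
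$$2\,\E(h-r)^{2}\leq\E\big[\norm{x-rN}^{2}-\norm{\nabla(x-rN)}^{2}\big].$$
On the other hand, when $\lambda\geq0$ every odd function $f$ satisfies $\E f^{2}\leq\E\norm{\nabla f}^{2}$. The components of $x-rN$ are odd. So $h$ is constant, and $\Sigma$ is a sphere.

To our knowledge, this Poincar\'e inequality (Lemma \ref{poincare}) and its application to $x-rN$ are new. They replace the first two parts of the proof in \cite{Hei21}. The other ingredients are due to others.
\begin{itemize}
\item The second variation along $h-r$ was computed in \cite[Lemma 11.1]{Hei21}, for use in the non-convex case.
\item Test functions with a factor $N$, corrected by a term $\ip{v}{x}N$ so as to satisfy a linear constraint, were used in real projective space by do Carmo, Ritor\'e and Ros \cite{dCRR00} and by Viana \cite{Via23}. Lemma \ref{poincare} adapts this device.
\item Under \eqref{hyp2} we use Heilman's test functions \cite[Section 8]{Hei21}, which were motivated by La Manna's analysis of the ball \cite{LaM19}. We only shorten the computation, by summing over a basis instead of averaging over random vectors.
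\item The identities in Lemma \ref{ident} are well known; see \cite{CM12,MR15,BJ20,Hei21,Mil26}.
\end{itemize}
No result of these papers is assumed. Apart from textbook formulas for hypersurfaces, we quote only the two classical theorems in Section \ref{secclass}.

\subsection{Organization}

\begin{itemize}
\item Sections \ref{secpre} through \ref{seceig} fix notation, reduce to a smooth compact hypersurface, and derive the standard identities.
\item The Poincar\'e inequality is proven in Section \ref{secpoin}.
\item Section \ref{secpert} treats \eqref{hyp1} and \eqref{hyp2} and proves Theorem \ref{main}.
\end{itemize}

\section{Preliminaries}\label{secpre}

\subsection{Submanifold Curvature}

Let $\Sigma=\partial\Omega$ be a smooth compact hypersurface in $\R^{n+1}$, with gradient $\nabla$ and Laplacian $\Delta$. Let $\Pi:=I-NN^{T}$ be the projection onto the tangent space. We regard $A$ as the symmetric $(n+1)\times(n+1)$ matrix for which $Av$ is the derivative of $N$ in the direction $\Pi v$. Thus $AN=0$ and $H=\Tr A$. Operators act on vectors and matrices entry by entry. If $e_{1},\ldots,e_{n+1}$ is the standard basis, then
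\begin{equation}\label{geom}
\nabla x_{i}=\Pi e_{i},\qquad\nabla N_{i}=Ae_{i},\qquad\Delta x=-HN,\qquad\Delta N=\nabla H-\norm{A}^{2}N,
\end{equation}
the last formula being a consequence of the Codazzi equation.

Define $\E f:=\int_{\Sigma}f\gamma_{n}dx\big/\int_{\Sigma}\gamma_{n}dx$, and put
$$a:=\E\norm{A}^{2},\qquad\kappa:=\sup_{\Sigma}\norm{A}_{2\to2}.$$
Let $\cL f:=\Delta f-\ip{x}{\nabla f}$, so that $L=\cL+\norm{A}^{2}+1$. By the divergence theorem, $\E[f\cL g]=-\E\ip{\nabla f}{\nabla g}$. We use two symmetric bilinear forms on $C^{\infty}(\Sigma)$:
\begin{align*}
Q(f,g)&:=\E[fLg]=\E\big[(1+\norm{A}^{2})fg-\ip{\nabla f}{\nabla g}\big],\\
q(f,g)&:=\E[f(\cL+1)g]=\E\big[fg-\ip{\nabla f}{\nabla g}\big].
\end{align*}
We write $Q(f):=Q(f,f)$ and $q(f):=q(f,f)$. For vector-valued or matrix-valued functions, we sum over the entries.

\subsection{First and Second Variation}

Put $P(\Omega):=\int_{\partial\Omega}\gamma_{n}dx$ and $V(\Omega):=\int_{\Omega}\gamma_{n}dx$. Thus $V$ is $\sqrt{2\pi}$ times the Gaussian volume. If $\Sigma$ moves with velocity $fN$, then
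\begin{equation}\label{firstvar}
V'=\int_{\Sigma}f\gamma_{n}dx,\qquad P'=\int_{\Sigma}(H-h)f\gamma_{n}dx.
\end{equation}
Also $N'=-\nabla f$ and $H'=-\Delta f-\norm{A}^{2}f$ (see e.g.\ \cite[Appendix A]{CM12}). Hence $h'=f-\ip{x}{\nabla f}$, and
\begin{equation}\label{linearize}
(H-h)'=-Lf.
\end{equation}

\subsection{Two Classical Theorems}\label{secclass}

\begin{theorem}[\textbf{Regularity of Extremals}, \cite{Mor66,LU68}]\label{hilbert}
Let $U\subseteq\R^{n}$ be open. Let $F(y,z,p)$ be a $C^{\infty}$ function on $U\times\R\times\R^{n}$ whose Hessian in $p$ is positive definite. Then every Lipschitz weak solution $w\colon U\to\R$ of the Euler-Lagrange equation of $\int_{U}F(y,w,Dw)dy$ is $C^{\infty}$.
\end{theorem}

\begin{theorem}[\textbf{Pr\'ekopa}, \cite{Pre73}]\label{prekopa}
If $\phi\colon\R\times\R^{n}\to[0,\infty)$ is log-concave, then so is $t\mapsto\int_{\R^{n}}\phi(t,y)dy$.
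\end{theorem}

\section{Variations and Regularity}

\begin{lemma}[\textbf{Reduction to a Compact Set}]\label{reduce}
Let $\Omega$ be a convex minimizer in Problem \ref{prob}. After a rotation, $\overline{\Omega}=K\times\R^{n-k}$, where $0\leq k\leq n$ and $K$ is a compact convex minimizer in $\R^{k+1}$.
\end{lemma}
\begin{proof}
A convex set of positive volume has the same boundary and volume as its closure, so assume $\Omega$ is closed. The lines through $0$ that lie in $\Omega$ form a subspace $W$, which is proper since $c<1$. We have $\Omega=K\times W$ with $K:=\Omega\cap W^{\perp}$. If $K$ were unbounded, it would contain a ray from $0$, and by symmetry a line through $0$. So $K$ is compact. Taking a product with $W$ preserves symmetry, Gaussian volume and Gaussian surface area, so $K$ is a minimizer in $W^{\perp}$.
\end{proof}

\emph{From now until the proof of Theorem \ref{main}, $\Omega\subseteq\R^{n+1}$ is a compact convex minimizer, $n\geq1$, and $\Sigma:=\partial\Omega$.} The origin is interior to $\Omega$, so $h>0$. By symmetry, $N$ is odd and $h$ is even.

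\begin{lemma}[\textbf{First Variation for Minimizers}]\label{first}
$\Sigma$ is $C^{\infty}$, and $H=h+\lambda$ on $\Sigma$ for some $\lambda\in\R$.
\end{lemma}
\begin{proof}
For a smooth vector field $X$ on $\R^{n+1}$, let $P'(X)$ and $V'(X)$ be the derivatives of $P$ and $V$ at $s=0$ when $\Omega$ is deformed by $x\mapsto x+sX(x)$. Since $\Sigma$ is Lipschitz, they exist and are linear in $X$. Odd fields preserve symmetry, and the odd field $X(x)=x$ has $V'(X)>0$. So the Lagrange multiplier rule gives $\lambda\in\R$ with $P'(X)=\lambda V'(X)$ for all odd $X$. For even $X$ both sides vanish by symmetry. The equation therefore holds for all $X$.

In suitable local coordinates, $\Omega$ is the region below the graph of a Lipschitz function $w$. Taking $X$ vertical, we see that $w$ is a weak solution of the Euler-Lagrange equation of
$$F(y,z,p):=\sqrt{1+\norm{p}^{2}}\,\gamma_{n}(y,z)-\lambda\int_{0}^{z}\gamma_{n}(y,t)dt.$$
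So $w$ is $C^{\infty}$ by Theorem \ref{hilbert}, and then \eqref{firstvar} gives $H-h=\lambda$.
\end{proof}

\begin{lemma}[\textbf{Second Variation for Minimizers}]\label{second}
If $f\in C^{\infty}(\Sigma)$ is even and $\E f=0$, then $Q(f)\leq0$.
\end{lemma}
\begin{proof}
For small $s,t$, the hypersurface $\{x+(sf(x)+t)N(x)\colon x\in\Sigma\}$ bounds a symmetric set. At $s=t=0$ we have $\partial_{s}V=0$ and $\partial_{t}V>0$. The implicit function theorem gives $t=t(s)$, with $t(0)=t'(0)=0$, along which $V$ is constant. Along this family $\Sigma_{s}$, the function $P-\lambda V$ has a minimum at $s=0$. By \eqref{firstvar} its derivative is $\int_{\Sigma_{s}}(H-h-\lambda)f_{s}\gamma_{n}dx$, where $f_{s}$ is the normal speed and $f_{0}=f$. The factor $H-h-\lambda$ vanishes at $s=0$. So by \eqref{linearize} the second derivative at $s=0$ is $-\int_{\Sigma}fLf\gamma_{n}dx$, and this must be nonnegative.
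\end{proof}

\section{Almost-Eigenfunctions of $L$}\label{seceig}

\begin{lemma}[\textbf{Position, Normal and Support Function}]\label{ident}
On $\Sigma$ we have
$$(\cL+1)x=-\lambda N,\qquad\cL N=-\norm{A}^{2}N,\qquad Lh=2h+\lambda.$$
\end{lemma}
\begin{proof}
By \eqref{geom} and Lemma \ref{first}, $\nabla H=\nabla h=Ax$. Since $\Pi x=x-hN$, \eqref{geom} gives
$$\cL x=-HN-\Pi x=-x-\lambda N,\qquad\cL N=\nabla H-\norm{A}^{2}N-Ax=-\norm{A}^{2}N.$$
Finally, by the product rule,
$$\cL h=\ip{\cL x}{N}+\ip{x}{\cL N}+2\Tr(\Pi A)=-h-\lambda-\norm{A}^{2}h+2H=h+\lambda-\norm{A}^{2}h.\qedhere$$
\end{proof}

\begin{lemma}[\textbf{Multiplication by the Normal}]\label{mult}
$Q(gN)=q(g)$ for every $g\in C^{\infty}(\Sigma)$.
\end{lemma}
\begin{proof}
Since $N$ is a unit vector, it is orthogonal to its derivatives. So $\norm{gN}^{2}=g^{2}$ and $\norm{\nabla(gN)}^{2}=\norm{\nabla g}^{2}+\norm{A}^{2}g^{2}$. The terms $\norm{A}^{2}g^{2}$ in $Q(gN)$ cancel.
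\end{proof}

\section{A Poincar\'e Inequality for Odd Functions}\label{secpoin}

We first record a standard consequence of convexity.

\begin{lemma}\label{positive}
$\E[\ip{v}{x}\ip{v}{N}]>0$ for every nonzero $v\in\R^{n+1}$.
\end{lemma}
\begin{proof}
Assume $\norm{v}=1$, and put $m(t):=\int_{v^{\perp}}1_{\Omega}(tv+y)\gamma_{n}(y)dy$. The function $m$ is even, and it is log-concave by Theorem \ref{prekopa}. So it is nonincreasing in $|t|$. By the divergence theorem and the identity $\int_{\R}(1-t^{2})e^{-t^{2}/2}dt=0$,
$$\int_{\Sigma}\ip{v}{x}\ip{v}{N}\gamma_{n}dx=\int_{\Omega}(1-\ip{v}{x}^{2})\gamma_{n}dx=\int_{\R}(1-t^{2})\big(m(t)-m(1)\big)e^{-t^{2}/2}dt.$$
The last integrand is nonnegative. It does not vanish almost everywhere, since $m$ is positive near $0$ and has compact support.
\end{proof}

\begin{lemma}[\textbf{Poincar\'e Inequality}]\label{poincare}
If $\lambda\geq0$, then $q(f)\leq0$ for every odd $f\in C^{\infty}(\Sigma)$.
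\end{lemma}
\begin{proof}
By Lemma \ref{positive}, the linear map $v\mapsto\E[\ip{v}{x}N]$ is invertible. So we can write $f=g+\ell$, where $\ell(x)=\ip{v}{x}$ for some $v$, and $g$ is odd with $\E[gN]=0$. The components of $gN$ are even and have mean zero. By Lemmas \ref{mult} and \ref{second},
$$q(g)=Q(gN)\leq0.$$
By Lemma \ref{ident}, $(\cL+1)\ell=-\lambda\ip{v}{N}$. Therefore
$$q(g,\ell)=-\lambda\ip{v}{\E[gN]}=0,\qquad q(\ell)=-\lambda\E[\ip{v}{x}\ip{v}{N}]\leq0,$$
using Lemma \ref{positive} again. Thus $q(f)=q(g)+2q(g,\ell)+q(\ell)\leq0$.
\end{proof}

\section{Perturbations using $h$ or $N$}\label{secpert}

\begin{lemma}[\textbf{Perturbation using the Support Function}]\label{large}
If $a\geq1$, then $\Sigma=rS^{n}$ for some $r>0$.
\end{lemma}
\begin{proof}
Let $r:=\E h>0$. Lemma \ref{ident} gives
\begin{align*}
Q(h)&=2\E h^{2}+\lambda r,&Q(h,1)&=2r+\lambda,&Q(1)&=1+a,\\
q(x)&=-\lambda r,&q(x,N)&=-\lambda,&q(N)&=1-a.
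\end{align*}
Expanding the two quadratic forms, we get
\begin{align*}
Q(h-r)&=2\,\E(h-r)^{2}-\lambda r+r^{2}(a-1),\\
q(x-rN)&=\lambda r-r^{2}(a-1).
\end{align*}
The function $h-r$ is even with mean zero, so $Q(h-r)\leq0$ by Lemma \ref{second}. That is,
\begin{equation}\label{key}
2\,\E(h-r)^{2}\leq\lambda r-r^{2}(a-1)=q(x-rN).
\end{equation}
Since $a\geq1$, this forces $\lambda\geq0$. The components of $x-rN$ are odd, so $q(x-rN)\leq0$ by Lemma \ref{poincare}. Now \eqref{key} shows that $h=r$ everywhere.

At a point where $\norm{x}$ is largest or smallest on $\Sigma$, the vector $x$ is normal to $\Sigma$, so $\norm{x}=h=r$. Hence $\Sigma=rS^{n}$.
\end{proof}

\begin{lemma}[\textbf{Perturbation using the Normal}]\label{small}
We have $a\geq1-2\kappa^{2}$.
\end{lemma}
\begin{proof}
Let $M:=\E[NN^{T}]$, a positive semidefinite matrix of trace $1$. By \eqref{geom} and Lemma \ref{ident}, $\cL(NN^{T})=2A^{2}-2\norm{A}^{2}NN^{T}$. Averaging gives $\E[\norm{A}^{2}NN^{T}]=\E[A^{2}]$. Using this and Lemma \ref{mult},
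$$Q(NN^{T})=q(N)=1-a,\qquad Q(NN^{T},M)=\norm{M}^{2}+\E\Tr(MA^{2}),$$
while $Q(M)=(1+a)\norm{M}^{2}$. The entries of $NN^{T}-M$ are even with mean zero, so Lemma \ref{second} gives
$$0\geq Q(NN^{T}-M)=(1-a)(1-\norm{M}^{2})-2\,\E\Tr(MA^{2}).$$
Since $A^{2}\leq\kappa^{2}(I-NN^{T})$ as symmetric matrices, $\E\Tr(MA^{2})\leq\kappa^{2}(1-\norm{M}^{2})$. Hence
$$(1-a-2\kappa^{2})(1-\norm{M}^{2})\leq0.$$
Finally, $1-\norm{M}^{2}=\E\norm{NN^{T}-M}^{2}>0$, because $N$ takes every value in $S^{n}$ and $n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complement of a minimizer is a minimizer for the volume $1-c$, with the same boundary. So assume that $\Omega$ is convex. By Lemma \ref{reduce}, after a rotation $\Sigma=\partial K\times\R^{n-k}$, where $K\subseteq\R^{k+1}$ is a compact convex minimizer. If $k=0$, then $K=[-r,r]$ and $\Sigma=rS^{0}\times\R^{n}$.

Suppose $k\geq1$. Then $\partial K$ is smooth by Lemma \ref{first}, and so is $\Sigma$. The flat factor changes neither norm of $A$, and it integrates out of \eqref{hyp1} and \eqref{hyp2}. So on $\partial K$ these hypotheses read $a\geq1$ and $a<1-2\kappa^{2}$, respectively. The second is impossible by Lemma \ref{small}. Under the first, $\partial K=rS^{k}$ by Lemma \ref{large}.
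\end{proof}

\section{Open Questions}

The proof of Lemma \ref{large} shows that a compact convex minimizer with $\lambda\geq0$ is a ball. So the part of the convex case of Conjecture \ref{conj} not treated here is that of a compact convex minimizer with
$$\lambda<0\qquad\text{and}\qquad1-2\kappa^{2}\leq a<1.$$
Must it be a ball? In the plane the answer is yes \cite{Mil26}. Our argument does not decide this, since for $\lambda<0$ every nonzero linear function violates the inequality of Lemma \ref{poincare}.

\end{document}
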